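\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\diag}{\operatorname{diag}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\numberwithin{equation}{section}

\title[A short proof of Seo's classification]{A short proof of Seo's classification of proper holomorphic maps among symmetric domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

The type I bounded symmetric domain $\Omega_{r,s}$ consists of the complex $r\times s$ matrices $Z$ of operator norm less than one. Its companion is the generalized ball
\[
D_{r,s}=\{[A,B]\in\PP^{r+s-1} : |A|>|B|\},
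\]
where $A=(a_1,\dots,a_r)$ and $B=(b_1,\dots,b_s)$ are row vectors. We write a rational map $\PP^{r+s-1}\dashrightarrow\PP^{r'+s'-1}$ as $g=[G,H]$, where $G$ has $r'$ components and $H$ has $s'$ components. The components are homogeneous polynomials of one degree, and their common factors are always cancelled.

\begin{definition}
\begin{enumerate}
\item Two maps are \emph{equivalent} if they differ by automorphisms of the source and the target.
\item We call $g$ a \emph{proper rational map} $D_{r,s}\to D_{r',s'}$ if, away from its indeterminacy set, it sends $D_{r,s}$ into $D_{r',s'}$ and $\partial D_{r,s}$ into $\partial D_{r',s'}$. It is \emph{monomial} if each nonzero component is a monomial. Throughout, a monomial may carry any nonzero coefficient.
\end{enumerate}
\end{definition}

The purpose of this note is to give a short, self-contained proof of Seo's classification \cite[Theorem 1.2]{Seo} of the proper holomorphic maps $\Omega_{r,r}\to\Omega_{r+1,r+1}$ that induce monomial maps of generalized balls. The proof also removes one of her hypotheses.

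Let $g=[G,H]:D_{r,r}\to D_{r+1,r+1}$ be a proper monomial rational map. In the variables $x_k=|a_k|^2$ and $x_{r+k}=|b_k|^2$, $1\le k\le r$, put
\begin{equation}\label{PL}
P(x)=|G|^2-|H|^2,\qquad L(x)=|A|^2-|B|^2 .
\end{equation}
Then $P$ is a homogeneous polynomial with at most $2r+2$ terms, and properness makes it divisible by $L$.

\begin{thm}\label{ball}
Let $r\ge2$ and let $g:D_{r,r}\to D_{r+1,r+1}$ be a proper monomial rational map. After composition with elements of $U(r,r)$ and $U(r+1,r+1)$, it is one of the following:
\begin{enumerate}
\item $[A,\,0,\,B,\,0]$;
\item $[a_1^2,\ a_1a_2,\ a_2b_1,\ b_1^2,\ b_1b_2,\ a_1b_2]$, with $r=2$;
\item $[a_1^2,\ \sqrt2a_1a_2,\ a_2^2,\ b_1^2,\ \sqrt2b_1b_2,\ b_2^2]$, with $r=2$.
\end{enumerate}
\end{thm}

In \cite[Theorem 1.1]{Seo}, maps of degree at least three are excluded only under an extra condition: when $P=L^mQ_P$ with $m$ maximal, $Q_P$ must be linear or have nonnegative coefficients. The proof there uses five counting lemmas, organized by $m$ and by the shape of $Q_P$. We count instead the terms of $P$ that contain a given variable. Setting the variable equal to zero shows that there are at most three. If there are three, then $P$ can be read off at once. If there are at most two for every variable, we apply $\partial_i-\partial_j$ and obtain a multiple of $L$ with at most four terms. No condition on $Q_P$ is needed.

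The passage from $g$ to $P$ goes back to D'Angelo \cite{DA} and was adapted to this problem in \cite{Seo}. Restriction to coordinate hyperplanes is a standard way to count terms; see D'Angelo, Lebl and Peters \cite{DLP}. For related counts on hyperquadrics, see Lebl \cite{Le} and Lebl and Peters \cite{LP}. The inequality in Lemma \ref{min} below is the monomial case of Huang's lemma \cite{Hu}. It is also contained in a result of D'Angelo and Lebl \cite[Proposition 2.1]{DL}, whose proof uses differentiation in one variable to lower the number of terms. We include its short proof.

Invariantly geodesic subspaces have been central to the study of proper maps in higher rank since the work of Mok and Tsai \cite{MT,Ts}. Ng \cite{Ng} showed that $D_{r,s}$ parametrizes a family of maximal ones, namely
\[
X^\#=\{Z\in\Omega_{r,s} : AZ=B\},\qquad X=[A,B]\in D_{r,s}.
\]
A holomorphic map $f$ preserves these subspaces and \emph{induces} $g$ if
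\begin{equation}\label{induce}
f(X^\#)\subset g(X)^\#\qquad\text{for generic } X .
\end{equation}

\begin{thm}\label{main}
Let $r\ge2$ and let $f:\Omega_{r,r}\to\Omega_{r+1,r+1}$ be a proper holomorphic map that induces a proper monomial rational map $g:D_{r,r}\to D_{r+1,r+1}$. Then $f$ is equivalent to one of the following maps, where in {\rm(2)} and {\rm(3)} we have $r=2$ and $Z=\left(\begin{smallmatrix}z_1&z_2\\ z_3&z_4\end{smallmatrix}\right)$:
\begin{enumerate}
\item $Z\mapsto\begin{pmatrix}Z&0\\0&h(Z)\end{pmatrix}$, with $h$ holomorphic on $\Omega_{r,r}$ and $|h|<1$;
\smallskip
\item $Z\mapsto\begin{pmatrix}z_1^2&z_1z_2&z_2\\ z_1z_3&z_2z_3&z_4\\ z_3&z_4&0\end{pmatrix}$;
\smallskip
\item $Z\mapsto\begin{pmatrix}z_1^2&\sqrt2z_1z_2&z_2^2\\ \sqrt2z_1z_3&z_1z_4+z_2z_3&\sqrt2z_2z_4\\ z_3^2&\sqrt2z_3z_4&z_4^2\end{pmatrix}$.
\end{enumerate}
\end{thm}

This is \cite[Theorem 1.2]{Seo} without the condition on $Q_P$. The map (2) is due to Seo, who credits (3) to Ng. For $r\ge3$, rigidity is known without any monomial hypothesis, by the much deeper work of Kim, Mok and Seo \cite{KMS}; see also \cite{BEH,Ch}. Their rank condition reads $r+1<2r-1$ here, so it excludes $r=2$, where the maps (2) and (3) occur. Our argument treats all $r\ge2$ together and uses none of these results.

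Section 2 recalls the action of $U(r,s)$. Section 3 contains the counting argument and the proof of Theorem \ref{ball}. In Section 4 we recover $f$ from $g$, along the lines of \cite{Seo}, and prove Theorem \ref{main}.

\section{Preliminaries}

\subsection{Automorphisms}
Let $U(r,s)$ be the group of linear maps of $\CC^{r+s}$ that preserve the Hermitian form $|A|^2-|B|^2$. It acts on $D_{r,s}$ by projective transformations. The $r$-dimensional subspaces on which the form is positive definite are exactly the graphs
\[
V_Z=\{(A,AZ) : A\in\CC^r\},\qquad Z\in\Omega_{r,s}.
\]
The group permutes these subspaces, and in this way it acts on $\Omega_{r,s}$ by fractional linear automorphisms.

\subsection{Invariantly geodesic subspaces}\label{sub}
We have $Z\in X^\#$ exactly when the line $X$ lies in $V_Z$. Hence $M(X^\#)=(MX)^\#$ for $M\in U(r,s)$. It follows that if $f$ induces $g$, then $M'\circ f\circ M$ induces $M'\circ g\circ M$, for any $M$ and $M'$ in the groups of the source and the target. Also, $X^\#$ is never empty, since $[A,B]^\#$ contains $A^*B/|A|^2$.

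\section{Proper monomial rational maps from $D_{r,r}$ to $D_{r+1,r+1}$}

\subsection{Multiples of a linear form with few terms}
In this subsection $L=y_1+\dots+y_n$, and $P$ is a nonzero homogeneous multiple of $L$ of degree $d$. Let $N(P)$ be the number of terms of $P$, and let $N_i$ be the number of those that contain $y_i$. Thus $\partial_iP$ has exactly $N_i$ terms, and $N_i\ge1$ because $L$ divides $P$. Call $P$ \emph{reduced} if no variable divides it. We use two observations.

\begin{itemize}
\item[(R)] If $P$ is reduced, then $P_i=P|_{y_i=0}$ is a nonzero multiple of $L-y_i$ in $n-1$ variables, and $N(P)=N(P_i)+N_i$.
\item[(D)] Since $\partial_i-\partial_j$ annihilates $L$, the polynomial $(\partial_i-\partial_j)P$ is a multiple of $L$ with at most $N_i+N_j$ terms. If $d\ge2$ and $N_1<n$, it is nonzero for some $i,j$.
\end{itemize}
For the last assertion, note that otherwise $P$ is a function of $L$, so that $P=cL^d$. But then $P$ has the $n$ terms $y_1^{d-1}y_k$, up to coefficients, all of which contain $y_1$.

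\begin{lem}\label{min}
We have $N(P)\ge n$. If $N(P)=n\ge3$, then $P=\mu L$ for a monomial $\mu$.
\end{lem}

\begin{proof}
The case $n=1$ is trivial. For $n\ge2$ we may divide by a monomial and assume that $P$ is reduced. By (R) and induction, $N(P)\ge n-1+N_i\ge n$ for every $i$. If $N(P)=n\ge3$, then every $N_i$ equals $1$. So each $(\partial_i-\partial_j)P$ has at most two terms, and vanishes by the inequality just proved. By (D), $d=1$.
\end{proof}

\begin{prop}\label{few}
Let $n\ge4$, and suppose that $P$ is reduced, $d\ge2$ and $N(P)\le n+2$. Then $n=4$, and up to a constant factor and a permutation of the variables, $P/L$ is $y_1-y_2$ or $y_1+y_2-y_3-y_4$.
\end{prop}

\begin{proof}
By (R) and Lemma \ref{min}, $N_i\le3$ for every $i$.

\smallskip
\emph{Case 1: $N_i=3$ for some $i$.} Then $N(P_i)\le n-1$, so Lemma \ref{min} gives $P_i=\mu(L-y_i)$ with $\mu$ a monomial of degree $d-1\ge1$. Choose a variable $y_j$ dividing $\mu$. It occurs in all $n-1$ terms of $P_i$. As $N_j\le3$, we get $n=4$, and these three terms are all the terms of $P$ that contain $y_j$. Thus $P=P_i+P_j$. Since $N_j=3$, we also have $P_j=\nu(L-y_j)$ for a monomial $\nu$. Therefore
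\[
P=(\mu+\nu)L-(\mu y_i+\nu y_j).
\]
The last bracket is a multiple of $L$ with at most two terms, so it is zero. Hence $P=(\mu/y_j)(y_j-y_i)L$, and $\mu/y_j$ is constant because $P$ is reduced.

\smallskip
\emph{Case 2: $N_i\le2$ for all $i$.} By (D), some $(\partial_i-\partial_j)P$ is a nonzero multiple of $L$ with at most four terms. By Lemma \ref{min}, $n=4$ and this multiple is $\mu L$ for a monomial $\mu$. Each of the two derivatives must supply two of the four terms, so
\[
\partial_iP=\mu(y_p+y_q),\qquad \partial_jP=-\mu(y_u+y_v),\qquad \{p,q,u,v\}=\{1,2,3,4\}.
\]
Up to coefficients, $P$ therefore contains the pair of terms $\mu y_iy_p,\ \mu y_iy_q$ and the pair $\mu y_jy_u,\ \mu y_jy_v$. These pairs are different, since $y_p/y_q\ne(y_u/y_v)^{\pm1}$. So $\mu$ divides at least three terms of $P$. No variable does, so $\mu$ is constant and $d=2$.

Write $P=(c_1y_1+\dots+c_4y_4)L$ and choose $k$ with $c_k\ne0$. As $\partial_kP=\sum_l(c_k+c_l)y_l$ has at most two terms, at least two of the coefficients $c_l$ equal $-c_k$. The same argument, applied to one of these, shows that the other two equal $c_k$.
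\end{proof}

\subsection{Proof of Theorem \ref{ball}}
Let $P$ and $L$ be as in \eqref{PL}. Since $g$ is proper, $P$ vanishes on the part of the hyperplane $L=0$ where all $x_k>0$. Hence $L$ divides $P$.

Next we claim that $P(x)>0$ whenever $L(x)>0$, all $x_k\ge0$, and at most one $x_k$ is zero. Indeed, the components of $g$ are monomials without a common factor, so $g$ is defined at the corresponding points of $D_{r,r}$, and it sends them into $D_{r+1,r+1}$. As $r\ge2$, each hyperplane $x_k=0$ contains such a point. Thus $P$ is nonzero and reduced, and its degree is that of $g$.

Suppose that $g$ has degree one. After scaling, $P=L$, which says that $(G,H)$ is a linear isometry of the Hermitian forms. Its image has signature $(r,r)$, so the orthogonal complement of the image has signature $(1,1)$. Complete the image of the standard basis by an orthonormal basis of this complement. The resulting change of basis is an element of $U(r+1,r+1)$ that puts $g$ in the form (1).

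Suppose that $g$ has degree at least two. Apply Proposition \ref{few} with $n=2r$, taking $y_k=x_k$ for $k\le r$ and $y_k=-x_k$ for $k>r$. We find that $r=2$ and that $P/L$ is a constant multiple of one of
\[
x_i+x_j\ \ (i\le2<j),\qquad x_1+x_2+x_3+x_4,
\]
\[
x_1-x_2,\qquad x_3-x_4,\qquad x_1-x_2\pm(x_3-x_4).
\]
The forms in the second row vanish at $(2,2,1,1)$, where $P>0$, so they do not occur. For those in the first row, the same point shows that the constant is positive. After scaling, and exchanging $a_1$ with $a_2$ or $b_1$ with $b_2$ if necessary, $P$ is one of
\begin{align*}
(x_1+x_3)L&=x_1^2+x_1x_2+x_2x_3-x_3^2-x_3x_4-x_1x_4,\\
(x_1+x_2+x_3+x_4)L&=x_1^2+2x_1x_2+x_2^2-x_3^2-2x_3x_4-x_4^2.
\end{align*}
Each has six terms, so each of the six components of $g$ accounts for exactly one term. This determines the components of $G$ and of $H$ up to order and unimodular factors, and gives (2) or (3). \qed

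\section{Proper holomorphic maps between bounded symmetric domains}

\subsection{The equation relating $f$ and $g$}
Suppose that $f:\Omega_{r,r}\to\Omega_{r+1,r+1}$ induces $g=[G,H]$. Since $Z\in[A,AZ]^\#$, condition \eqref{induce} gives
\begin{equation}\label{key}
G(A,AZ)\,f(Z)=H(A,AZ)
\end{equation}
whenever $[A,AZ]$ is generic. Every point of $D_{r,r}$ has the form $[A,AZ]$, so this holds on a nonempty open set of pairs $(A,Z)$. By the identity theorem it holds on all of $\CC^r\times\Omega_{r,r}$.

\subsection{Proof of Theorem \ref{main}}
By Section \ref{sub}, we may replace $f$ by an equivalent map and assume that $g$ is one of the three maps of Theorem \ref{ball}.

Let $g$ be the map (1). Then \eqref{key} reads $(A,0)f(Z)=(AZ,0)$, so
\[
f(Z)=\begin{pmatrix}Z&0\\ k(Z)&h(Z)\end{pmatrix}
\]
with $k$ and $h$ holomorphic. Since $f(Z)$ has norm less than one, we have $|h|<1$, and $|Zv|^2+|k(Z)v|^2\le1$ for every unit column vector $v$. In particular, $|k|\le\sqrt{1-t^2}$ at every matrix that is $t$ times a unitary one, $0<t<1$. Now write an arbitrary $Z\in\Omega_{r,r}$ as $U\diag(\sigma_1,\dots,\sigma_r)V$, with $U,V$ unitary and $0\le\sigma_i<1$, and let $\max\sigma_i<t<1$. The holomorphic map
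\[
\zeta\mapsto k\big(U\diag(\zeta_1,\dots,\zeta_r)V\big)
\]
is bounded by $\sqrt{1-t^2}$ on the torus $|\zeta_1|=\dots=|\zeta_r|=t$. The maximum principle on the polydisc gives $|k(Z)|\le\sqrt{1-t^2}$. Letting $t\to1$, we get $k=0$, and $f$ has the form (1).

Let $g$ be the map (2) or (3). We substitute
\[
(b_1,b_2)=AZ=(a_1z_1+a_2z_3,\ a_1z_2+a_2z_4).
\]
If $z_3\ne0$, the three components of $G(A,AZ)$ are linearly independent polynomials in $A$. So \eqref{key} determines $f(Z)$ when $z_3\neq0$, and by continuity it determines $f$. It remains to exhibit a solution. For the map (2), the identities
\begin{align*}
b_1^2&=z_1^2\cdot a_1^2+z_1z_3\cdot a_1a_2+z_3\cdot a_2b_1,\\
b_1b_2&=z_1z_2\cdot a_1^2+z_2z_3\cdot a_1a_2+z_4\cdot a_2b_1,\\
a_1b_2&=z_2\cdot a_1^2+z_4\cdot a_1a_2
\end{align*}
give the three columns of the matrix in Theorem \ref{main}(2). For the map (3), the identities
\begin{align*}
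b_1^2&=z_1^2\cdot a_1^2+\sqrt2z_1z_3\cdot\sqrt2a_1a_2+z_3^2\cdot a_2^2,\\
\sqrt2b_1b_2&=\sqrt2z_1z_2\cdot a_1^2+(z_1z_4+z_2z_3)\cdot\sqrt2a_1a_2+\sqrt2z_3z_4\cdot a_2^2,\\
b_2^2&=z_2^2\cdot a_1^2+\sqrt2z_2z_4\cdot\sqrt2a_1a_2+z_4^2\cdot a_2^2
\end{align*}
give the three columns of the matrix in Theorem \ref{main}(3). \qed

\begin{remark}
Theorem \ref{main} is unchanged if the two conditions in the definition of a proper rational map are imposed only at generic points. The boundary condition $|G|=|H|$ extends by continuity. The interior condition follows from \eqref{key}: as $f(Z)$ has norm less than one, at each point of $D_{r,r}$ either $|H|<|G|$ or $G=H=0$.
\end{remark}

\begin{remark}
The linear maps in \cite[Theorem 1.1]{Seo} are listed as $[A,\phi,B,\phi]$, with $\phi$ a linear form. Each is an isometry of the Hermitian forms, so the argument in Section 3.2 reduces it to $\phi=0$. This is why the case $\phi\ne0$ needs no separate treatment above.
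\end{remark}

\end{document}
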